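\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\NN}{{\mathbb N}}

\title{Gene tree topologies determine every phylogenetic network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The trees displayed by a phylogenetic network determine it only under structural assumptions such as normality. Theorems that recover a network from the gene trees of the multispecies coalescent have likewise been confined to restricted classes. We show that no restriction is needed if enough individuals are sampled. Every rooted phylogenetic network, with all its arc lengths and inheritance probabilities, is determined by the probabilities of its unrooted gene tree topologies. There are no exceptional parameter values, and the distributions of distinct networks are even linearly independent. For networks of reticulation number at most $r$, gene trees of a size depending only on $r$ suffice, and this size must grow with $r$. For binary normal networks with generic parameters, rooted gene trees on three individuals suffice to recover the network, and we give a polynomial-time algorithm that does so.

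\medskip\noindent
\textbf{Keywords:} phylogenetic networks, multispecies coalescent, identifiability, normal networks
\end{abstract}

\section{Introduction}

A gene has a treelike history even when, because of hybridisation or gene flow, the species that carry it do not. Many methods for inferring a phylogenetic network therefore start from trees, and all of them depend on the trees determining the network. The standard probabilistic model for gene trees is the multispecies coalescent. If the history of the species is itself a tree, the required guarantee is the following (see \cite[Proposition~1]{adr}).

\begin{theorem}\label{trees}
Under the multispecies coalescent, the probabilities of the rooted gene trees on three leaves determine a rooted binary species tree and the lengths of its internal arcs.
\end{theorem}

For networks, the question was first studied for displayed trees. Willson~\cite{willson} showed that regular networks are determined by the trees they display. Linz and Semple~\cite{ls} showed that, for binary normal networks, the displayed caterpillars on three and four leaves are enough. The displayed triples alone are not, although they suffice for a subclass~\cite{fs}. These results do not extend even to tree-child networks~\cite{ls}. A general network is determined neither by its displayed trees with their branch lengths~\cite{ps} nor by all its proper subnetworks~\cite{huber}.

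For the network version of the multispecies coalescent~\cite{mk,ydn}, the known results are again restricted. The probabilities of gene trees on four leaves generically determine most features of a level-one network~\cite{abgr,banos,sa}, and gene trees on five leaves reveal more~\cite{quintets}. For an arbitrary network, they determine the tree obtained by contracting each $2$-edge-connected component~\cite{blobs}. The broadest theorem we know that recovers the inside of these components is due to Allman et al.~\cite{galled}. It applies to galled tree-child networks without small cycles, and it does not locate the root. On the other hand, Zhu and Degnan~\cite{zd} gave examples of networks that display the same trees but can be distinguished once several individuals are sampled from a species. In this paper, we show that sampling enough individuals distinguishes every pair of networks.

We need some definitions to state this precisely. Let $X$ be a non-empty finite set. A \emph{phylogenetic network on $X$} is a finite acyclic digraph, with parallel arcs allowed, in which
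\begin{enumerate}[(i)]
\item exactly one vertex, the \emph{root}, has in-degree zero, and its out-degree is at least two;
\item the vertices of out-degree zero, the \emph{leaves}, are the elements of $X$ and have in-degree one; and
\item no vertex has both in-degree one and out-degree one.
\end{enumerate}
If $|X|=1$, a single vertex also counts as a network. A vertex of in-degree at least two is a \emph{reticulation}. The \emph{reticulation number} is the sum, over all reticulations, of the in-degree minus one. A network is \emph{binary} if its root has degree two and its other non-leaf vertices have degree three. A binary network is \emph{normal} if every non-leaf vertex has a child that is not a reticulation, and every reticulation has two distinct parents, neither an ancestor of the other.

In a \emph{weighted} network, each arc $e$ has a \emph{length} $t_e\in(0,\infty)$ and an \emph{inheritance probability} $\gamma_e>0$, and the inheritance probabilities of the arcs into each non-root vertex sum to one. Isomorphisms of weighted networks fix $X$ and preserve both kinds of weight.

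The \emph{individuals} of a species $x\in X$ are the elements of $\{x\}\times\NN$, and a \emph{sample} is a finite non-empty subset of $X\times\NN$. In the \emph{multispecies coalescent} on a weighted network $\cN$, each sampled individual starts a lineage at its leaf, and the lineages move towards the root. At each vertex, the lineages present choose incoming arcs independently, according to the inheritance probabilities. The lineages in an arc $e$ stay there for time $t_e$, during which each pair coalesces at rate one. Above the root, this continues until one lineage remains. The resulting binary tree on the sample is the \emph{gene tree}. For an unrooted binary tree $S$ whose leaf set is a sample, let $P_\cN(S)$ be the probability that the gene tree on that sample has unrooted topology $S$. Our main result is the following.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}[{\rm (i)}]
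\item Every weighted phylogenetic network $\cN$ on $X$ is determined, up to isomorphism, by $P_\cN$. Moreover, if $\cN_1,\ldots,\cN_k$ are pairwise non-isomorphic weighted networks on $X$, then $P_{\cN_1},\ldots,P_{\cN_k}$ are linearly independent.
\item For each $r$, there is an integer $m(r)$, independent of $X$, with the following property. If weighted networks $\cN$ and $\cN'$ on $X$ have reticulation number at most $r$, and $P_\cN(S)=P_{\cN'}(S)$ for all $S$ with at most $m(r)$ leaves, then $\cN$ and $\cN'$ are isomorphic.
\item Necessarily $m(r)=\Omega(\log r)$, even if the networks are binary, $|X|=2$, and only the underlying digraph is to be determined.
\end{enumerate}
\end{theorem}

Thus the root, all small cycles, and all stacked reticulations are identifiable from trees that have neither roots nor branch lengths. By linear independence, finite mixtures of networks are identifiable too. In particular, no finite mixture of species trees can imitate a network with a reticulation.

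By (iii), an analogue of Theorem~\ref{trees} with gene trees of a fixed size needs a structural assumption. Our second result shows that normality is enough. Here \emph{generic} means that the numbers $e^{-t_e}$ and $\gamma_e$ avoid a proper algebraic subset of the parameter space of the network, and so a set of measure zero.

\begin{theorem}\label{normal}
Let $\cN$ be a binary normal network on $X$ with generic weights. The probabilities of the rooted gene trees on three individuals, at most two from each species, determine $\cN$, its inheritance probabilities, and the lengths of its arcs that are not incident with a reticulation. There is an algorithm that recovers all of these using $O(|X|^4)$ arithmetic operations and comparisons.
\end{theorem}

So the probabilities of triples achieve what the set of displayed triples cannot. If an outgroup is attached above the root, these probabilities equal those of the unrooted quartets containing the outgroup, which is the type of data used in~\cite{galled}. Normal networks need not be galled, and neither Theorem~\ref{normal} nor the result of~\cite{galled} contains the other. The exception for lengths is necessary. If $X=\{a,b,c\}$ and $b$ is the child of the only reticulation, then the three arcs at the reticulation affect only two free probabilities, one for each sample with two individuals of $b$.

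The paper is organised as follows. Section~\ref{prelim} recasts networks in terms of populations and extends the coalescent to infinite samples. Section~\ref{recognise} shows that the topology of an infinite gene tree reveals how a mixed sample is divided among populations. Section~\ref{proof} uses this to remove populations one at a time, and so proves Theorem~\ref{main}. The last section, which is independent of Sections~\ref{prelim}--\ref{proof}, proves Theorem~\ref{normal}.

Our proof gives no explicit upper bound on $m(r)$, and we do not know whether a polynomial bound holds. Both theorems concern exact probabilities, and the number of genes needed for reliable inference is a separate question.

\section{Preliminaries}\label{prelim}

Every vertex counts as its own ancestor and descendant. For leaves of an unrooted tree, we write $ij|kl$ if the path from $i$ to $j$ is disjoint from the path from $k$ to $l$.

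\subsection{Population networks}

Our induction produces samples from ancestral populations, so we work in a larger class. A \emph{population network} $\cM$ on $X$ is a finite acyclic digraph without parallel arcs, whose vertices are called \emph{populations}, such that the following hold.
\begin{enumerate}[(P1)]
\item Exactly one population, the root, has no parent. It has length $\infty$, and every other population $p$ has a length $t_p\in(0,\infty)$.
\item Each non-root population $p$ has a probability distribution $\Gamma(p,\cdot)$ whose support is the set of parents of $p$.
\item The elements of $X$ label distinct populations, and every childless population is labelled.
\item No unlabelled population $q$ has exactly one child $p$ and satisfies $\Gamma(p,q)=1$.
\end{enumerate}
We identify a label with its population. The individuals of $x$ start in $x$. Lineages coalesce in $p$ for time $t_p$, and the survivors move independently to parents chosen according to $\Gamma(p,\cdot)$.

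A weighted phylogenetic network $\cN$ gives a population network with the same gene trees. Add an infinite arc into the root and take the arcs as populations. The parents of an arc with tail $v$ are the arcs $e$ into $v$, with probabilities $\gamma_e$, and the arc into a leaf $x$ is labelled $x$. We can recover $\cN$, because two arcs have the same tail precisely if they have the same parents, and the head of a non-pendant arc is the tail of its children.

\subsection{Infinite samples}

We use three standard properties of Kingman's coalescent on a countably infinite sequence of lineages (see \cite{kingman} and \cite[Section~4.1]{bertoin}). Its \emph{blocks} at a given time are the classes of initial lineages that have coalesced.
\begin{enumerate}[(K1)]
\item The restriction to any fixed set of lineages is a Kingman coalescent.
\item Almost surely, there are finitely many blocks at every positive time.
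\item Fix $\varepsilon>0$. Given that there are $k$ blocks at time $\varepsilon$, they have asymptotic frequencies which, listed in random order, are uniformly distributed on the simplex $\{f\in[0,1]^k:\sum f_j=1\}$. In particular, every block is infinite.
\end{enumerate}

Let $I=X\times\NN$. A \emph{placement} assigns a starting population to each individual in $I$, so that every population receives either no individuals or infinitely many. Given a placement, run the coalescent in each population, treating children before parents. By (K2), only finitely many lineages enter a population from its children. By (K1), each finite sample follows the multispecies coalescent. Time is measured separately in each population, starting from zero. A \emph{clade} is the set of individuals carried by one lineage at a positive time in some population. An individual \emph{visits} $q$ if its lineage starts in $q$ or enters $q$.

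The \emph{infinite gene tree} $T$ is the family of unrooted topologies $T|J$ on all samples $J$. The space of such families carries the $\sigma$-algebra generated by the events $\{T|J=S\}$. Let $\mu_\cM$ be the law of $T$ when the individuals of each $x\in X$ are placed in $x$. The events $\{T|J=S\}$ with $J=X\times\{1,\ldots,n\}$ are pairwise nested or disjoint and generate the $\sigma$-algebra. Hence a finite signed measure that vanishes on all of them is zero.

\section{Recognising Populations}\label{recognise}

In this section, we read information about populations from $T$ alone. The description of an infinite tree by its splits and their frequencies is in the spirit of~\cite{fhp,lw}. We begin with a population from which we already have a sample.

\begin{lemma}\label{visit}
Fix a placement, a population $q$, and an infinite set $A$ of individuals placed in $q$. Almost surely, the following hold for all $i\in I-A$.
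\begin{enumerate}[{\rm (i)}]
\item The individual $i$ visits $q$ if and only if, for all distinct $j,k\in A$, there is an $a\in A-\{j,k\}$ with $ia|jk$.
\item The individual $i$ is placed in $q$ if and only if, for all distinct $j,k\in I-\{i\}$, there is an $a\in A-\{j,k\}$ with $ia|jk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $i$ visits $q$ and $j,k\in A$, or that $i$ is placed in $q$ and $j,k\ne i$. In both cases, at time zero in $q$ the lineage of $i$ carries neither $j$ nor $k$. This remains true at a sufficiently small rational time $\varepsilon>0$. By (K1) and (K3), at time $\varepsilon$ the lineage carries some $a\in A$. Then $ia|jk$, which proves both forward implications.

Now suppose that $i$ does not visit $q$. Choose a positive time in $q$ at which $A$ has at least two blocks, and let the finite set $A_0$ contain one element of each block. In $T|(A_0\cup\{i\})$, the neighbour of $i$ lies on the path between two elements $j,k\in A_0$. Any $a\in A-A_0$ attaches to this tree on the pendant edge of the representative of its block. Hence $ia|jk$ holds for no $a\in A$. This proves (i).

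Lastly, suppose that $i$ is placed in $q'\neq q$, and let $k$ be another individual placed in $q'$. At a sufficiently small rational time in $q'$, the lineage of $i$ has coalesced neither with that of $k$ nor with any of the finitely many lineages that entered from children of $q'$. By (K3), it carries some $j\ne i$. This clade contains $i$ and $j$ and avoids $A\cup\{k\}$, so $ij|ak$ for all $a\in A$. This proves (ii).
\end{proof}

The next lemma is the key to Theorem~\ref{main}. In a mixed sample, the individuals from one population have a prescribed frequency, whereas the frequency of a set that cuts across a population has no atoms. For distinct $i,j,k\in I$, let
\[
B(i,j,k)=\{i\}\cup\{l\in I-\{i,j,k\}: il|jk\}.
\]

\begin{lemma}\label{unmix}
Let $A$ be the set of individuals of one species. Place them independently in distinct populations $q_1,\ldots,q_d$ with positive probabilities $\gamma_1,\ldots,\gamma_d$, and place each other species in a fixed population. Let $A_l$ be the set of elements of $A$ placed in $q_l$. Let $\cB$ be the Boolean algebra of subsets of $A$ generated by the sets $A\cap B(i,j,k)$, and let $G$ be a fixed finite set of numbers containing $\gamma_1,\ldots,\gamma_d$. Then, almost surely, $A_1,\ldots,A_d$ are precisely the minimal sets among the non-empty members of $\cB$ whose asymptotic frequency in $A$ belongs to $G$.
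\end{lemma}

\begin{proof}
If $j$ and $k$ are the first of $i,j,k$ to coalesce, then $B(i,j,k)$ is the complement of the clade formed by that coalescence. Otherwise, it is the clade carried by the lineage of $i$ just before it coalesces with that of $j$ or $k$. Conversely, let $C\ne I$ be a clade. Choose $i$ and $j$ from the two sides of the last coalescence that formed $C$, and choose $k\notin C$. Then $C=B(i,j,k)\cup B(j,i,k)$. Thus $\cB$ is generated by the intersections of $A$ with clades.

By (K2), the individuals that visit a given population form a finite union of clades. Now $A_l$ consists of the elements of $A$ that visit $q_l$ and no proper descendant of $q_l$, so $A_l\in\cB$. By the law of large numbers, its frequency is $\gamma_l$. It remains to show that, almost surely, every member of $\cB$ with frequency in $G$ is a union of some of the sets $A_l$.

Let $B\in\cB$. It is a Boolean combination of finitely many clades, each taken at a positive time. So, for all sufficiently small rational $\varepsilon>0$ and each $l$, the set $B\cap A_l$ is a union of blocks of $A_l$ at time $\varepsilon$ in $q_l$. Given the placement, the restrictions to $A_l$ of the coalescents in $q_l$ are independent Kingman coalescents, since (K1) applies whichever lineages enter $q_l$ from its children.

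Fix $\varepsilon$, condition on the number of blocks of each $A_l$, list these blocks in random order, and fix a set of positions in each list. The union of the selected blocks has frequency $\sum_l\gamma_lf_l$, where $f_l$ is the total frequency in $A_l$ of its selected blocks. The $f_l$ are independent. By (K3), $f_l$ has no atoms unless none or all of the blocks of $A_l$ are selected. Hence, if some $A_l$ is partly selected, the frequency lies in $G$ with probability zero. There are only countably many choices of $\varepsilon$, numbers of blocks, and positions, so the lemma follows.
\end{proof}

The criteria in both lemmas involve only countably many quantifiers and limits. They therefore define measurable functions of $T$.

\section{Proof of Theorem~\ref{main}}\label{proof}

We would like to remove a childless population and apply induction. However, a label may be childless in one network and not in another. To handle this, we prove linear independence on smaller events.

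For a population network $\cM$ on $X$, let $Z(\cM)$ be the set of labels whose population has a child. For $z\in X$, call an individual $i$ of another species a \emph{witness for $z$} if it satisfies the quartet condition in Lemma~\ref{visit}(i) with $A=\{z\}\times\NN$. This is a property of $T$, and almost surely it means that $i$ visits $z$. For $Z\subseteq X$, let $E_Z$ be the event that every $z\in Z$ has a witness. Then
\begin{equation}\label{positive}
\mu_\cM(E_Z)>0\quad\text{if and only if}\quad Z\subseteq Z(\cM).
\end{equation}
Indeed, a childless population is visited by no other species. Conversely, each $z\in Z(\cM)$ has a labelled proper descendant, and any finitely many individuals follow prescribed paths to the root, without coalescing on the way, with positive probability.

\begin{lemma}\label{independent}
Let $\cM_1,\ldots,\cM_k$ be pairwise non-isomorphic population networks on $X$, and suppose that $Z\subseteq Z(\cM_i)$ for all $i$. Then the restrictions of $\mu_{\cM_1},\ldots,\mu_{\cM_k}$ to $E_Z$ are linearly independent.
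\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{relation}
\sum_{i=1}^k c_i\,\mu_{\cM_i}|_{E_Z}=0,
\end{equation}
where $k\ge1$ and every $c_i$ is non-zero. Among all such counterexamples, over all $X$ and $Z$, choose one that minimises first the largest number of populations in any $\cM_i$, and then the total number of populations.

Let $Z^*$ be an inclusion-maximal set among the $Z(\cM_i)$. By \eqref{positive}, restricting \eqref{relation} to $E_{Z^*}$ removes exactly the terms with $Z(\cM_i)\ne Z^*$. So we may assume that $Z(\cM_i)=Z$ for all $i$. By \eqref{positive} again, $k\ge2$.

Choose $p\in X-Z$, so that $p$ is childless in every $\cM_i$. Let $s$ be the least length of $p$ in these networks, attained in $\cM_1$ say. The root is childless only in the network with one population, so $s$ is finite as $k\geq 2$. Whenever $p$ has length greater than $s$ in $\cM_i$, \emph{subdivide} it. That is, replace it by a population of length $s$, still labelled $p$, whose only parent is a new unlabelled population having the remaining length and the former parent distribution of $p$. This violates (P4) but does not change $\mu_{\cM_i}$. Write $\Gamma_i$ for the parent distributions after any subdivision.

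Let $\nu_i$ be the law of $T$ when $p$ is deleted and its individuals are placed independently according to $\Gamma_i(p,\cdot)$. We first show that
\begin{equation}\label{undone}
\sum_{i=1}^k c_i\,\nu_i|_{E_Z}=0.
\end{equation}
For a tree $S$ on a sample $J$, let $E(S)$ be the event that $T|J=S$ and every $z\in Z$ has a witness in $J$. Put
\[
f(S)=\sum_i c_i\,\mu_{\cM_i}(E(S))\quad\text{and}\quad f'(S)=\sum_i c_i\,\nu_i(E(S)).
\]
Since $E(S)\subseteq E_Z$, we have $f=0$.

Suppose that $J$ contains $n$ individuals of $p$. As in the usual recursions for gene tree probabilities~\cite{quintets,zd}, condition on the rooted forest $\Phi$ that they form in $p$. Its distribution depends on $s$ but not on $i$. Let $J_\Phi$ be obtained from $J$ by keeping one individual from each tree of $\Phi$, along with all individuals of other species. The lineages of $J_\Phi$ then evolve as under $\nu_i$, and $T|J$ is obtained by grafting $\Phi$ onto $T|J_\Phi$. Furthermore, by Lemma~\ref{visit}(i), each $z\in Z$ has a witness in $J$ precisely if it has one in $J_\Phi$. Therefore
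\[
f(S)=e^{-s\binom n2}f'(S)+\sum_\Phi \Pr(\Phi)\,f'(S|J_\Phi),
\]
where the sum is over the forests $\Phi$ with at least one coalescence whose grafting onto $S|J_\Phi$ gives $S$. Each such $J_\Phi$ has fewer than $n$ individuals of $p$, so $f'=0$ by induction on $n$. Now sum $f'$ over the trees on $X\times\{1,\ldots,m\}$ that extend $S$, and let $m\to\infty$. This gives $\sum_ic_i\nu_i(\{T|J=S\}\cap E_Z)=0$ for all $S$, which proves \eqref{undone}.

Define the \emph{type} of $\cM_i$ to consist of the numbers $\Gamma_i(p,x)$ for $x\in X-\{p\}$, together with the multiset of the numbers $\Gamma_i(p,q)$ for the unlabelled parents $q$ of $p$. Apply Lemma~\ref{unmix}, taking $G$ to be the set of all positive values of $\Gamma_i(p,\cdot)$ over all $i$. It gives a single function of $T$ that, under every $\nu_i$, almost surely returns the partition of the individuals of $p$ by starting population. Lemma~\ref{visit}(ii) then tells us which classes start in which labelled populations. The frequencies of the classes give the type. Hence measures $\nu_i$ of different types are concentrated on disjoint events, and \eqref{undone} remains true if we sum only over the set $L$ of indices having the type of $\cM_1$.

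Let $\gamma_1,\ldots,\gamma_d$ be the multiset in this type, where possibly $d=0$. Take new labels $y_1,\ldots,y_d$, and put
\[
X'=(X-\{p\})\cup\{y_1,\ldots,y_d\}\quad\text{and}\quad Z'=\{z\in Z:\Gamma_1(p,z)=0\}.
\]
For $i\in L$, consider the bijections $\beta$ from $\{y_1,\ldots,y_d\}$ to the unlabelled parents of $p$ such that $\Gamma_i(p,\beta(y_l))=\gamma_l$ for all $l$. Their number $w$ does not depend on $i$. Let $\cM_{i,\beta}$ be obtained by deleting $p$ and labelling according to $\beta$. All former parents of $p$ are now labelled, and no other population has lost a child. So $\cM_{i,\beta}$ is a population network on $X'$, and $Z'\subseteq Z(\cM_{i,\beta})$.

We next relabel the leaves of $T$. A class of individuals of $p$ that starts in a labelled population $x$ is added to the species $x$. The other $d$ classes become the species $y_1,\ldots,y_d$, using a uniformly random one of the $w$ assignments in which $y_l$ has frequency $\gamma_l$ for all $l$. Finally, each species is renumbered in the order given by a fixed enumeration of $I$. This random operation depends on $T$ but not on $i$. Conditioning on the placement shows that it sends $\nu_i$ to $w^{-1}\sum_\beta\mu_{\cM_{i,\beta}}$. Under $\nu_i$, each $z\in Z-Z'$ almost surely has a witness, since individuals of $p$ are placed in $z$. For $z\in Z'$, relabelling changes neither the individuals of $z$ nor their witnesses. So, almost surely, $T\in E_Z$ precisely if the relabelled tree is in $E_{Z'}$. It follows that
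\begin{equation}\label{smaller}
\sum_{i\in L}\frac{c_i}{w}\sum_\beta\mu_{\cM_{i,\beta}}|_{E_{Z'}}=0.
\end{equation}

We can recover $\cM_i$ from $\cM_{i,\beta}$. Attach a population $p$ of length $s$ as the type prescribes, erase the labels $y_l$, and undo the subdivision if (P4) fails. Thus terms of \eqref{smaller} with different $i$ are non-isomorphic. Collecting isomorphic terms causes no cancellation, and so \eqref{smaller} is another counterexample.

If $p$ has just one parent in $\cM_1$ and that parent is unlabelled, then $w=1$. In this case, no $\cM_{i,\beta}$ has more populations than the original $\cM_i$, and $\cM_{1,\beta}$ has fewer. Otherwise, no $\cM_i$ with $i\in L$ was subdivided, so every $\cM_{i,\beta}$ has fewer populations than $\cM_i$. Both cases contradict minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Non-isomorphic weighted networks have non-isomorphic population networks, and a linear relation among the functions $P_\cN$ gives the same relation among the laws of the infinite gene trees. Apply Lemma~\ref{independent} with $Z=\emptyset$.
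\end{proof}

Lemma~\ref{independent} also settles models in which non-pendant arcs may have length zero, as is common for instantaneous gene flow. Take the arcs of positive length as populations, let $\Gamma(p,q)$ be the probability that $q$ is the next such arc after $p$, and merge any pair violating (P4). Two such models have the same gene tree probabilities if and only if the resulting population networks are isomorphic.

\subsection{The size of the sample}

Regard a weighted network $\cN$ as a union of directed intervals, with an infinite ray above the root. For non-empty $Y\subseteq X$, let $\cN|Y$ consist of all points ancestral to $Y$, with vertices of in-degree and out-degree one forgotten. This is a weighted network on $Y$ whose reticulation number is at most that of $\cN$. It gives the same gene tree probabilities as $\cN$ on samples from $Y$. Note that there are finitely many underlying digraphs with a given leaf set of size $n$ and reticulation number at most $r$, since each has at most $2n-2+3r$ arcs.

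\begin{lemma}\label{few}
For each $r$, there is an integer $n(r)$ with the following property. If weighted networks $\cN$ and $\cN'$ on $X$ have reticulation number at most $r$, and $\cN|Y$ is isomorphic to $\cN'|Y$ whenever $1\le |Y|\le n(r)$, then $\cN$ is isomorphic to $\cN'$.
\end{lemma}

\begin{proof}
Choose a non-empty set $Y_0$ of at most $2r+1$ leaves containing a descendant of each reticulation of $\cN$ and of $\cN'$. The networks $\cN|Y_0$ and $\cN'|Y_0$ have bounded size, so the number of isomorphisms between them is at most some $a(r)$. Set $n(r)=2r+1+2a(r)$.

The network $\cN$ is obtained by attaching pendant trees at points of $\cN|Y_0$. Each leaf has a unique path up to $\cN|Y_0$. The pendant trees and their positions are determined by the endpoints and lengths of these paths, together with the lengths of their pairwise intersections. The same holds for $\cN'$. So, if an isomorphism $\cN|Y_0\to\cN'|Y_0$ does not extend to the whole networks, there are leaves $x$ and $y$ such that it does not extend to the restrictions to $Y_0\cup\{x,y\}$.

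Suppose that no isomorphism extends, and add such a pair of leaves to $Y_0$ for each of them. The resulting set $Y$ has size at most $n(r)$, so there is an isomorphism $\cN|Y\to\cN'|Y$. Its restriction to $\cN|Y_0$ extends over its own pair, a contradiction.
\end{proof}

We now use the Hilbert basis theorem, as Belkin and Sinha~\cite{bs} did for moments of distributions.

\begin{proof}[Proof of Theorem~\ref{main}(ii) and (iii)]
The transition probabilities of a finite coalescent over time $t$ are linear combinations of the functions $e^{-t\binom k2}$. Hence, for a fixed underlying digraph, $P_\cN(S)$ is a polynomial in the numbers $e^{-t_e}$ and $\gamma_e$. Fix two digraphs on the same leaf set, and give them separate variables. The ideal generated by all the differences $P_\cN(S)-P_{\cN'}(S)$ is generated by finitely many of them. So there is an $m$ such that agreement on trees with at most $m$ leaves implies agreement on all trees. Let $m(r)$ be the largest of these integers over the finitely many pairs of digraphs with at most $n(r)$ leaves and reticulation number at most $r$. Part (ii) now follows from part (i) and Lemma~\ref{few}.

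For (iii), let $\cN_0$ be the tree on $\{a,b\}$. Obtain $\cN_{k+1}$ from $\cN_k$ by subdividing both pendant arcs and adding an arc from the new parent of $a$ to the new parent of $b$. Fix $m$. The probability of a gene tree depends only on its shape and the species of its leaves. So the probabilities of the trees with at most $m$ leaves form a vector in $\mathbb R^d$, where $d\le C^m$ for an absolute constant $C$.

Let $W_k\subseteq\mathbb R^d$ be the semialgebraic set of vectors given by weightings of $\cN_k$. Letting the inheritance probability of the new arc tend to zero shows that $W_k\subseteq\overline{W_{k+1}}$. Every non-empty semialgebraic set $W$ satisfies $\dim(\overline W-W)<\dim W$ \cite[Section~2.8]{bcr}. Hence $\dim W_k$ is non-decreasing in $k$, and so $\dim W_k=\dim W_{k+1}$ for some $k\le d$. For this $k$, the set $W_k$ cannot be contained in $\overline{W_{k+1}}-W_{k+1}$, so it meets $W_{k+1}$. Thus two networks with different reticulation numbers, both at most $C^m+1$, agree on all trees with at most $m$ leaves.
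\end{proof}

\section{Normal Networks}

In this section, $\cN$ is a weighted binary normal network on $X$, where $|X|\ge2$. A \emph{route} from a vertex is a path from it up to the root. As in~\cite{ls}, the \emph{cluster set} $C_u$ and the \emph{visibility set} $V_u$ consist of the leaves for which some route, respectively every route, passes through $u$.

Deleting all arcs into reticulations leaves rooted trees, which we call \emph{components} (cf.~\cite{gdz}). The \emph{top} of a component is either the root or a reticulation, and all routes from a vertex agree until they reach the top of its component. Since $\cN$ is normal, every vertex $u$ has a \emph{tree path}, that is, a directed path from $u$ to a leaf within its component.

We allow lineages to start at any vertex. For three lineages started at $u$, $v$, and $w$, which need not be distinct, let $P(uv|w)$ be the probability that the first two form the cherry of the rooted gene tree. Put
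\[
g(u;w)=\tfrac32\bigl(1-P(uu|w)\bigr).
\]
Then $g$ is positive and $g(u;u)=1$. If $a\in V_u$, let $\lambda(a,u)$ be the probability that two lineages from $a$ reach $u$ without coalescing. Conditioning on this event gives
\begin{equation}\label{factor}
g(a;w)=\lambda(a,u)\,g(u;w)\quad\text{if $w$ is not a proper descendant of $u$.}
\end{equation}

\subsection{Recognising reticulations}

For an ordered triple $(a,b,c)$ of distinct leaves, define
\[
D=D(a,b,c)=P(ab|c)-P(ac|b)\quad\text{and}\quad U=\frac{g(a;b)}{g(a;c)}-1.
\]
Let $D'$ and $U'$ be the same quantities for $(c,b,a)$, and put
\[
F=DU(U'-D')+D'U'(U-D)-(U-D)(U'-D').
\]
Call $(a,b,c)$ a \emph{hybrid triple} if $F=0$ and none of $D$, $U$, $D'$, $U'$, $U-D$, $U'-D'$, and $D-D'$ is zero. In this case, the numbers
\[
\alpha=\frac{DU}{U-D}\quad\text{and}\quad\alpha'=\frac{D'U'}{U'-D'}
\]
sum to one. For a single cycle, relations of this kind between quartet probabilities are studied in~\cite{abgr,sa}. We need to know exactly when this one holds in a network of arbitrary level.

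Let $H$ be the set of ancestors of $a$ or $c$. Let $\pi(w)$ be the probability that $w$ is the first vertex of $H$ reached by a lineage from $b$, and call $w$ an \emph{entry} if $\pi(w)>0$. Each of $D,U,D',U'$ is the $\pi$-average of its values with $b$ replaced by an entry. An entry $w$ has one child outside $H$ and one child, denoted $w^-$, in $H$. It is \emph{left} if $a\in V_w$ and $c\notin C_w$, and \emph{right} if $c\in V_w$ and $a\notin C_w$. We say that $(u,v)$ \emph{separates} $(a,b,c)$ if $u$ is a left entry, $v$ is a right entry, and there are no other entries.

We can now specify the exceptional weights. Consider the functions $D$, $U$, $U-D$, $D-D'$, and $F$ for all triples, the differences $D(a,b,c)-D(a',b,c)$, and the differences $\pi(w)-\gamma_e$. These are finitely many rational functions of the numbers $e^{-t_e}$ and $\gamma_e$, with positive denominators. From now on, we assume that each of them is either identically zero or non-zero at the given weights. This excludes a proper algebraic subset.

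\begin{lemma}\label{hybrid}
The triple $(a,b,c)$ is hybrid if and only if some pair $(u,v)$ separates it. In this case, $\pi(u)=\alpha$ and $\lambda(a,u)=g(a;c)\,U/D$.
\end{lemma}

\begin{proof}
To \emph{slide} a non-root entry $w$ is to change the lengths of $(w,w^-)$ and the arc into $w$ while keeping their sum fixed. This affects the lineages under consideration only when that of $b$ enters at $w$.

First assume that every entry is left or right. For a left entry $w$, put $z_w=g(w;c)$, which equals $g(a;c)/\lambda(a,w)$ by \eqref{factor}. Suppose that $b$ is replaced by $w$. A single lineage from $a$ reaches $w$ without meeting any lineage from $c$. So $D$ becomes $P(ww|c)-P(wc|w)=1-z_w$, while $D'$ and $U'$ become zero. Also $g(a;w)=\lambda(a,w)$, so $U$ becomes $1/z_w-1$. Right entries are symmetric. Summing over left entries, we get
\begin{equation}\label{sums}
D=\sum\pi(w)(1-z_w),\qquad U=\sum\pi(w)\Bigl(\frac1{z_w}-1\Bigr),\qquad U-D=\sum\pi(w)\frac{(1-z_w)^2}{z_w}.
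\end{equation}
Let $\sigma$ be the total probability of the left entries. The Cauchy--Schwarz inequality gives $(\sigma-D)(\sigma+U)\ge\sigma^2$, with equality precisely if the $z_w$ are all equal. The left entries lie on every route from $a$, so their values $\lambda(a,w)$, and hence their values $z_w$, are distinct. Thus, if $U\ne D$, then $DU/(U-D)\le\sigma$, with equality precisely if there is exactly one left entry. The same holds on the right with $1-\sigma$. So a hybrid triple has exactly one entry of each kind, and \eqref{sums} gives the two formulas.

Conversely, suppose that $(u,v)$ separates $(a,b,c)$. Then $F=0$ by \eqref{sums}. Sliding $u$ changes $z_u$, and so $D$, but does not change $D'$. Hence neither $D$ nor $D-D'$ is identically zero, and both are non-zero at the given weights. In particular, $z_u\ne1$, so $U$ and $U-D$ are non-zero. By symmetry, the triple is hybrid.

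It remains to show that every entry of a hybrid triple is left or right. For such a triple, $F$ is identically zero. A \emph{switching} selects one arc into each reticulation, and so gives a rooted tree on $\{a,b,c\}$. We claim that no switching gives $ac|b$.

Suppose first that every switching gives $ac|b$. Order the vertices with children before parents. Given routes from $a$, $b$, and $c$, consider the first vertex that lies on two of them. Before this vertex the routes are disjoint, so their choices up to that point extend to a switching. The two routes that meet are therefore those from $a$ and $c$. From then on the lineages of $a$ and $c$ are exchangeable, so $D=D'$, a contradiction.

Hence, if the claim fails, there are two switchings that differ at a single reticulation $h$, exactly one of which gives $ac|b$. Set the inheritance probabilities at the other reticulations to $0$ or $1$ as these switchings prescribe. By continuity, $F$ also vanishes at such limiting weights, provided that $g(a;c)$ and $g(c;a)$ are non-zero. Exactly one of the three leaves has its route through $h$, since otherwise the choice at $h$ would not affect the triple. The routes from the other two leaves form two legs and a common stem. The two routes from $h$ join this tree on two different ones of these three parts. Let $\gamma$ be the probability of the route that gives $ac|b$. By symmetry, there are two cases.
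\begin{enumerate}[(a)]
\item The route from $b$ passes through $h$, and joins either the stem or the leg of $a$. For some $y,z\in(0,1)$, we have $U'=D'=\gamma(y-1)$ and $U-D=(1-\gamma)(1-z)^2/z$. So $F=D'U'(U-D)\ne0$.

\item The route from $a$ passes through $h$, and with probability $\gamma$ joins the leg of $c$, at $w$ say. Let the lengths between $a$ and $h$ and between $c$ and $w$ tend to zero, and let all other lengths tend to infinity. In the limit, $g(a;b)=g(a;c)=3\gamma(1-\gamma)$, while $g(c;b)=0$ and $g(c;a)=\gamma$. So $U=0$ and $U'=-1$, which gives $F=-D$. Here $D=1-2\gamma$ if the other route joins the leg of $b$, and $D=-\gamma$ if it joins the stem. Taking $\gamma=2/3$ gives $F\ne0$.
\end{enumerate}
Both cases are contradictions, and the claim follows.

If an entry $w$ were an ancestor of both $a$ and $c$, then so would be $w^-$. A subtree joining $w^-$ to $a$ and $c$, together with $(w,w^-)$ and a path from $w$ to $b$ that otherwise avoids $H$, would extend to a switching giving $ac|b$. So, by symmetry, we need only rule out an entry $w$ with $a\in C_w-V_w$ and $c\notin C_w$.

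Starting from the given weights, slide $w$. Let $\xi=e^{-t}$, where $t$ is the length of $(w,w^-)$. Two lineages then survive the arc into $w$ with probability proportional to $1/\xi$, and $D$ and $U$ are Laurent polynomials in $\xi$. No lineage from $c$ uses either arc, so $U'$ is constant. So is $D'$, because a lineage from $a$ that reaches $w$ is exchangeable with one started at $w$. Hence $\alpha'$ is constant, and $F=0$ gives
\begin{equation}\label{unit}
(\alpha-D)(\alpha+U)=\alpha^2
\end{equation}
identically in $\xi$, where $\alpha=1-\alpha'$ is a non-zero constant.

Now consider $g(a;w)$, giving the two lineages from $a$ independent routes to follow until the first coalescence. If neither route passes through $w$, the contribution is constant. If both do, it is a positive multiple of $\xi$. With positive probability exactly one does, as $a\notin V_w$. In this case, the two lineages form the cherry only if they coalesce before that lineage reaches $w$, or if it survives the arc into $w$ without coalescing. This case therefore contributes a constant minus a positive multiple of $1/\xi$. So $\alpha+U$ has non-zero terms in both $\xi$ and $1/\xi$. But \eqref{unit} says that it is a unit of $\mathbb R[\xi,1/\xi]$, and hence a monomial. This contradiction completes the proof.
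\end{proof}

\begin{lemma}\label{components}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item Let $h$ be a reticulation with parents $u$ and $v$, and let $a$, $b$, and $c$ end tree paths from $u$, $h$, and $v$. Then $(u,v)$ separates $(a,b,c)$, and $\alpha=\gamma_{(u,h)}$.
\item Leaves $b$ and $b'$ are in the same component if and only if the triples $(a,b,c)$ and $(a,b',c)$ are hybrid for the same pairs $(a,c)$, with the same values of $\alpha$. There are no such pairs precisely for the component of the root.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), each ancestor of $a$ is an ancestor of $u$ or lies on the tree path from $u$. Since $u$ and $v$ are incomparable, neither $h$ nor $v$ is an ancestor of $a$. Similarly, neither $h$ nor $u$ is an ancestor of $c$. This proves (i).

If $(a,b,c)$ is hybrid, it has two entries, so the top of the component of $b$ is not in $H$. This top is therefore a reticulation, and all leaves of the component have the same entries with the same probabilities. Together with (i), this proves the forward implication and the last sentence of (ii).

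For the converse, we may suppose that the tops for $b$ and $b'$ are reticulations $h$ and $h'$. Take $(a,b,c)$ as in (i). Then $\gamma_{(u,h)}$ equals an entry probability of $(a,b',c)$, which is a polynomial in the inheritance probabilities at ancestors of $h'$. By genericity, $h$ is an ancestor of $h'$. By symmetry, $h=h'$.
\end{proof}

If $a$ and $u$ are in the same component, then $-\log\lambda(a,u)$ is their distance, and Lemma~\ref{hybrid} locates $u$. To recognise this situation, call a hybrid triple $(a,b,c)$ \emph{redundant} if there is a hybrid triple $(a',a,c')$ with $a'\notin\{b,c\}$ and $D(a',b,c)=D(a,b,c)$.

\begin{lemma}\label{redundant}
Suppose that $(u,v)$ separates $(a,b,c)$. Then $(a,b,c)$ is redundant if and only if $a$ and $u$ are in different components.
\end{lemma}

\begin{proof}
Suppose that $a$ and $u$ are in the same component, and let $(a',a,c')$ be hybrid with $a'\notin\{b,c\}$. Then $a'\notin C_u$, as otherwise this triple would have only one entry. Since $c\notin C_u$ too, $D(a',b,c)$ does not depend on the length of the arc into $u$. But $D(a,b,c)=\pi(u)(1-g(u;c))$ does. By genericity the two values differ, so $(a,b,c)$ is not redundant.

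Now suppose that $a$ and $u$ are in different components. Every route from $a$ uses the arc $(u,u^-)$, so $u^-$ is not a reticulation and lies in the component of $u$. Hence the top $h$ of the component of $a$ is a reticulation below $u^-$, and every route from a parent of $h$ passes through $u^-$. Let $a'$ and $c'$ end tree paths from the two parents of $h$. Then $(a',a,c')$ is hybrid by Lemma~\ref{components}(i), and $a'\in V_{u^-}$.

We have $c\notin C_{u^-}$, so $v$ is not a descendant of $u^-$. Also $b\notin C_{u^-}$, since otherwise some entry would be a descendant of $u^-$. Thus $a'\notin\{b,c\}$, and a lineage from either $a$ or $a'$ reaches $u$ without meeting those from $b$ and $c$. Therefore $D(a',b,c)=D(a,b,c)$.
\end{proof}

\subsection{The algorithm}

The following algorithm, called \textsc{Normal From Triples}, takes as input the probabilities in Theorem~\ref{normal}.
\begin{enumerate}[1.]
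\item Find the hybrid triples, and determine which of them are redundant.
\item Use Lemma~\ref{components}(ii) to partition $X$ into the leaf sets of the components.
\item Give each leaf an infinite upward ray. For each pair $a,a'$ in the same component, identify their rays from heights $-\log g(a;a')$ and $-\log g(a';a)$, respectively, onwards. This gives one tree for each component, ending in a ray.
\item For each hybrid triple $(a,b,c)$ that is not redundant, mark the point at height $-\log(g(a;c)U/D)$ above $a$ with the component of $b$ and the number $\alpha$.
\item Order the components so that $K'$ precedes $K$ whenever the tree of $K'$ has a point marked $K$. In this order, do the following for each non-root component $K$.
\begin{enumerate}[(a)]
\item In the digraph assembled so far, find the two points marked $K$ that have no other point marked $K$ as a descendant.
\item End the ray of $K$ at a new reticulation above all its marks and branch points. Add an arc to this reticulation from each of the two points, using the recorded numbers as inheritance probabilities.
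\end{enumerate}
\item Delete the ray above the highest branch point of the root component. Return the resulting network, with no lengths on the arcs incident with reticulations.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{normal}]
If $a$ and $a'$ are in the same component and $w$ is their lowest common ancestor, then $g(a;a')=g(a;w)=\lambda(a,w)$. So Step~3 constructs the metric tree spanned by the leaves of each component. The remaining vertices of the component lie on the ray above this tree.

By Lemmas~\ref{hybrid} and~\ref{redundant}, each point marked $K$ in Step~4 is the left entry of a hybrid triple whose middle leaf is in $K$. It is therefore a proper ancestor of the top $h$ of $K$, and so the order in Step~5 exists. By Lemmas~\ref{components}(i) and~\ref{redundant}, both parents of $h$ are marked $K$. Inductively, when $K$ is reached, every component containing a proper ancestor of $h$ has been attached correctly.

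Each point marked $K$ is an ancestor of a parent of $h$, and the two parents are incomparable. Hence Step~5(a) finds exactly these parents. A route from $h$ reaches a parent $u$ only along $(u,h)$, so the number recorded with $K$ at $u$ is $\gamma_{(u,h)}$. Finally, every non-leaf vertex other than a reticulation is either a branch point of its component or a parent of a reticulation. The root is of the first kind, since it is comparable with every vertex. Thus the algorithm returns $\cN$ with the stated weights.

For the running time, we store $e^{-t}$ in place of each height $t$, so no logarithms are needed. There are $O(|X|^3)$ triples. Once we have listed the pairs $(a',a)$ that begin a hybrid triple, testing a triple for redundancy takes $O(|X|)$ operations, as does locating its mark. Step~2 makes $O(|X|^2)$ comparisons for each pair of leaves. Each component contains a leaf, so $\cN$ has $O(|X|)$ vertices and arcs, and the remaining steps take $O(|X|^3)$ operations. The total is $O(|X|^4)$.
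\end{proof}

\end{document}
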